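\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title{\bf Using letter insertions to obtain the Catalan\\
formula for the Beck PBW basis of $U^+_q(\widehat{\mathfrak{sl}}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Beck PBW basis for the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. In 2021 Terwilliger expressed its imaginary root vectors in closed form, as linear combinations of Catalan words in a $q$-shuffle algebra. We give a short proof of his theorem that starts from the definitions. The proof rests on a telescoping sum, the commutator of two maps that insert letters into a word, and the formula for the derivative of an exponential. It uses no structure theory of $U^+_q$, and it does not assume the closed form for the Damiani PBW basis.
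\end{abstract}

\section{Introduction}

The positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$ is generated by two elements $A,B$ subject to the $q$-Serre relations. In \cite{damiani} I.~Damiani constructed a PBW basis for $U^+_q$ from recursively defined root vectors $E_{n\delta+\alpha_0}$, $E_{n\delta+\alpha_1}$, $E_{n\delta}$. In \cite{beck} J.~Beck gave a second PBW basis, whose imaginary root vectors $E^{\rm Beck}_{n\delta}$ come from the $E_{n\delta}$ by taking the logarithm of a generating function; see also \cite{bcp}. In \cite{rosso} M.~Rosso gave an algebra homomorphism $\natural$ from $U^+_q$ to a $q$-shuffle algebra $\V$, which is spanned by the words in two letters $x,y$.

In \cite[Theorem~1.7]{catalan} P.~Terwilliger computed the $\natural$-images of the Damiani root vectors in terms of some elements $C_n\in\V$, called Catalan. In \cite[Theorem~7.1]{source} he went on to prove that
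\begin{align}\label{eq:intro}
\natural\bigl(E^{\rm Beck}_{n\delta}\bigr)=\frac{[2n]_q}{n}\,q^{-2n}(q-q^{-1})^{2n-1}\,xC_{n-1}y
\qquad (n\geq 1).
\end{align}
His argument shows that the difference of the two sides is a central element of the image of $\natural$. It depends on five earlier results: the theorem from \cite{catalan}, the commutation relations \cite[Proposition~1.2]{bcp}, the injectivity of $\natural$, the description of the image of $\natural$ as the orthogonal complement of the $q$-Serre ideal, and the triviality of the center of $U^+_q$. Given the theorem from \cite{catalan}, the formula \eqref{eq:intro} is equivalent to an exponential identity in $\V$. In \cite{uniform} C.~Ruan proved this identity inside $\V$, by developing a theory of two doubly indexed families $\Delta^{(m)}_n$, $\nabla^{(m)}_n$.

Our purpose is to give a simpler proof of \eqref{eq:intro}, which needs neither the five results nor the two families. We assume only what is required to state \eqref{eq:intro}: the $q$-shuffle product $\star$ is associative, and $\natural$ exists. We use two maps $\varphi,\psi$ that insert letters into a word, and we argue in three steps.
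\begin{enumerate}
\item[(i)] A telescoping sum shows that both $\varphi$ and $\psi$ send $C_n$ to $C_{n+1}$.
\item[(ii)] The commutator of $\varphi,\psi$ sends $v$ to a nonzero multiple of the $\star$-commutator of $xy$ and $xvy$. By (i), the element $xC_ny$ therefore commutes with $xy$. The image of $E_{n\delta}$ follows in a few lines.
\item[(iii)] Removing the first letter from $\exp\bigl(\sum_{n\geq1}[2n]_q\,xC_{n-1}y\,t^n/n\bigr)$, we find that $\psi$ sends each coefficient to the next. By (i) these coefficients are the $C_n$, and this gives \eqref{eq:intro}.
\end{enumerate}

We comment on the origin of these ideas. The recurrences in (i), and the symmetry between them, are from \cite[Section~2]{catalan}. Our telescoping sum is a letter-by-letter version of the sums over peaks and valleys used there and in \cite[Section~2]{inverse}. The plan of working entirely in $\V$, and the series with parameter $m$ in Lemma~\ref{lem:exp}, are due to Ruan \cite{uniform}. The Leibniz rule for removing an end letter is standard \cite{leclerc}, and is applied to Catalan words in \cite{inverse}. The formula for the derivative of an exponential is classical \cite[Section~5.4]{hall}; we derive the version that we need. Our contribution is the commutator identity in (ii) and the argument in (iii).

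Sections 2--4 contain the notation and definitions. In Section 5 we compute the commutator of $\varphi,\psi$, and in Section 6 we apply these maps to the Catalan elements. In Section 7 we prove \eqref{eq:intro}. In Section 8 we give an application to the alternating words.

\section{Preliminaries}

Write $\mathbb N=\{0,1,2,\ldots\}$. We work over a field $\mathbb F$ of characteristic zero, and our algebras are associative and unital. The scalar $q\in\mathbb F$ is nonzero and not a root of unity. Put
\begin{align*}
\eps=q-q^{-1},\qquad\qquad [n]_q=\frac{q^n-q^{-n}}{\eps}\qquad(n\in\mathbb Z).
\end{align*}
Multiplying out, one finds that for $i,j\in\mathbb Z$,
\begin{align}
[i]_q\bigl([i+1]_q-[i-1]_q\bigr)&=[2i]_q,\label{eq:q1}\\
[i]_q[j+2]_q-[i+2]_q[j]_q&=[2]_q[i-j]_q.\label{eq:q2}
\end{align}

For an algebra $\mathcal A$, let $\mathcal A[[t]]$ be the algebra of formal power series in a central indeterminate $t$. Linear maps are applied to a series coefficientwise. The map $\exp:t\mathcal A[[t]]\to1+t\mathcal A[[t]]$ is a bijection with inverse $\ln$. Mutually commuting $\mathbb F[[t]]$-linear maps $\mathcal A[[t]]\to t\mathcal A[[t]]$ can be substituted into any identity of formal power series in commuting variables, since each power of $t$ receives only finitely many contributions.

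\section{The algebra $U^+_q$ and its root vectors}

In this section we define the elements on the left in \eqref{eq:intro}, with the conventions of \cite{source}. The algebra $U^+_q$ has generators $A,B$ and relations
\begin{align*}
A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3&=0,\\
B^3A-[3]_qB^2AB+[3]_qBAB^2-AB^3&=0.
\end{align*}
We write $[X,Y]=XY-YX$ for $X,Y\in U^+_q$.

\begin{definition}\label{def:dam}
(See \cite{damiani}.) Put $E_{\alpha_0}=A$, $E_{\alpha_1}=B$, and for $n\geq1$,
\begin{gather*}
E_{n\delta}=q^{-2}E_{(n-1)\delta+\alpha_1}A-AE_{(n-1)\delta+\alpha_1},\\
E_{n\delta+\alpha_0}=\frac{[E_\delta,E_{(n-1)\delta+\alpha_0}]}{[2]_q},
\qquad\quad
E_{n\delta+\alpha_1}=\frac{[E_{(n-1)\delta+\alpha_1},E_\delta]}{[2]_q}.
\end{gather*}
\end{definition}

\begin{definition}
(See \cite{bcp}.) The elements $E^{\rm Beck}_{n\delta}$ $(n\geq1)$ are determined by
\begin{align}\label{eq:beck}
\exp\Biggl(\eps\sum_{n=1}^\infty E^{\rm Beck}_{n\delta}t^n\Biggr)=1-\eps\sum_{n=1}^\infty E_{n\delta}t^n.
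\end{align}
\end{definition}

\section{The $q$-shuffle algebra $\V$}

Next we define the map $\natural$ and the elements on the right in \eqref{eq:intro}. Let $\V$ be the free algebra on the letters $x,y$. Its words, including the trivial word $1$, form a basis. Juxtaposition in $\V$ always means concatenation. For a word $w$, let $\ov w$ be the number of $x$'s in $w$ minus the number of $y$'s. Call $w$ {\it balanced} if $\ov w=0$, and let $\mathbb B$ be the span of the balanced words.

The $q$-shuffle product $\star$ on $\V$ is bilinear with identity $1$. For nontrivial words $u=u_1u'$ and $v=v_1v'$ with first letters $u_1,v_1$, it is given by
\begin{align}\label{eq:rec}
u\star v=u_1(u'\star v)+q^{2\,\ov u\,\ov{v_1}}\,v_1(u\star v').
\end{align}
By \cite{green,rosso} this product is associative, and there is an algebra homomorphism $\natural:U^+_q\to(\V,\star)$ with $\natural(A)=x$ and $\natural(B)=y$. Exponentials in $\V[[t]]$ are taken with respect to $\star$.

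By \eqref{eq:rec}, the product $u\star v$ is a sum over the interleavings of $u$ and $v$, with a factor $q^{2\,\ov{u_i}\,\ov{v_j}}$ whenever a letter $v_j$ of $v$ precedes a letter $u_i$ of $u$. In particular, for a word $w$,
\begin{align}
x\star w&=\sum_{w=ab}q^{2\ov a}\,axb,& w\star x&=\sum_{w=ab}q^{2\ov b}\,axb,\label{eq:x}\\
y\star w&=\sum_{w=ab}q^{-2\ov a}\,ayb,& w\star y&=\sum_{w=ab}q^{-2\ov b}\,ayb,\label{eq:y}\\
(xy)\star w&=\sum_{w=abc}q^{-2\ov b}\,axbyc,& w\star(xy)&=\sum_{w=abc}q^{2\ov b}\,axbyc.\label{eq:xy}
\end{align}
Such sums always run over the factorizations into possibly trivial words.

\begin{definition}\label{def:C}
(See \cite[Definition~1.5]{catalan}.) The {\it heights} of a word $u_1\cdots u_r$ are the integers $e_j=\ov{u_1\cdots u_j}$ $(0\leq j\leq r)$. For $n\in\mathbb N$ the {\it Catalan element} $C_n$ is
\begin{align*}
C_n=\sum_w\Biggl(\,\prod_{j=0}^{2n}[1+e_j]_q\Biggr)w,
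\end{align*}
where $w$ runs over the balanced words of length $2n$, and the $e_j$ are the heights of $w$. Thus $C_0=1$ and $C_1=[2]_qxy$.
\end{definition}

A balanced word is {\it Catalan} if it has no negative height. In \cite{catalan,source} the above sum is restricted to the Catalan words. This makes no difference, because every other balanced word has a height $-1$ and hence coefficient $0$.

\section{The insertion maps}

In this section we introduce three linear maps and show how they are related.

\begin{definition}
Define linear maps $\varphi,\psi:\mathbb B\to\mathbb B$ such that for a balanced word $v$,
\begin{align*}
\varphi(v)=\sum_{v=ab}[2\ov a+2]_q\,axby,
\qquad\qquad
\psi(v)=\sum_{v=ab}[2\ov a+2]_q\,xayb.
\end{align*}
Define a linear map $T:\V\to\V$ such that for a word $w$,
\begin{align}\label{eq:T}
T(w)=\frac{(xy)\star w-w\star(xy)}{\eps}=\sum_{w=abc}[-2\ov b]_q\,axbyc.
\end{align}
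The second equality in \eqref{eq:T} comes from \eqref{eq:xy}.
\end{definition}

\begin{lemma}
{\rm (Compare \cite[Section~2]{catalan} and \cite[Lemma~7.3]{source}.)} For $v\in\mathbb B$,
\begin{align}
\eps\,\varphi(v)&=q^2x\star(vy)-(vy)\star x,\label{eq:a}\\
\eps\,\psi(v)&=x\bigl(q^2v\star y-q^{-2}y\star v\bigr),\label{eq:b}\\
\eps\,\psi(v)y&=(xvy)\star y-y\star(xvy).\label{eq:c}
\end{align}
\end{lemma}
\begin{proof}
Take $v$ to be a balanced word, and expand the right-hand sides by \eqref{eq:x}, \eqref{eq:y}. A factorization $v=ab$ contributes the words $axby$, $xayb$, $xayby$ respectively. Since $\ov b=-\ov a$, the coefficient is $q^{2\ov a+2}-q^{-2\ov a-2}=\eps[2\ov a+2]_q$ in each case. The remaining insertions are at the right end of $vy$ in \eqref{eq:a} and at the two ends of $xvy$ in \eqref{eq:c}. Each of these has coefficient $1-1=0$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $v\in\mathbb B$,
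\begin{align*}
\frac{\psi\varphi(v)-\varphi\psi(v)}{[2]_q}=T(xvy)=x\bigl(T(vy)-\psi(v)y\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Take $v$ to be a balanced word. In \eqref{eq:T} with $w=xvy$, the terms with $a\neq1$ sum to $xT(vy)$. The terms with $a=1$ sum to $-x\sum_{xvy=bc}[2\ov b]_q\,byc=-x\psi(v)y$. This proves the second equality. Likewise, in \eqref{eq:T} with $w=vy$ the terms with $c\neq1$ sum to $T(v)y$, and those with $c=1$ sum to $\sum_{vy=ab}[2\ov a+2]_q\,axby=\varphi(v)y$. Therefore
\begin{align}\label{eq:Txvy}
T(xvy)=x\bigl(T(v)+\varphi(v)-\psi(v)\bigr)y.
\end{align}
For a factorization $v=abc$ abbreviate $i=2\ov a+2$ and $j=2\ov a+2\ov b+2$. We have
\begin{align*}
\psi\varphi(v)&=[2]_q\,x\varphi(v)y+\sum_{v=abc}\Bigl([i]_q[j+2]_q\,x(axbyc)y+[i]_q[j]_q\,x(aybxc)y\Bigr),\\
\varphi\psi(v)&=[2]_q\,x\psi(v)y+\sum_{v=abc}\Bigl([i+2]_q[j]_q\,x(axbyc)y+[i]_q[j]_q\,x(aybxc)y\Bigr).
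\end{align*}
Here the terms outside the sums arise when $\psi$ inserts $y$ at the right end of $\varphi(v)$, and when $\varphi$ inserts $x$ at the left end of $\psi(v)$. In all other terms an $x$ and a $y$ are inserted into $v$, and we have sorted these terms by the order in which the two letters stand. Now subtract. By \eqref{eq:q2} the difference of the two sums is $[2]_q\,xT(v)y$, so the first equality follows from \eqref{eq:Txvy}.
\end{proof}

\section{The Catalan elements and the Damiani root vectors}

We now apply the insertion maps to the $C_n$. The statements in this section are known from \cite{catalan,source}; we prove them directly.

\begin{lemma}\label{lem:tele}
For $n\in\mathbb N$ we have $\varphi(C_n)=C_{n+1}=\psi(C_n)$.
\end{lemma}
\begin{proof}
Put $r=2n+1$. Both $\varphi(C_n)$ and $C_{n+1}$ are linear combinations of balanced words $w=u_1\cdots u_ry$. Fix such a word, with heights $e_j$; thus $e_0=0$ and $e_r=1$. Deleting a letter $u_i=x$ from $u_1\cdots u_r$ leaves a balanced word with heights $e_0,\ldots,e_{i-1},e_{i+1}-1,\ldots,e_r-1$. So the coefficient of $w$ in $\varphi(C_n)$ is
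\begin{align}\label{eq:coef}
\sum_{i:\,u_i=x}[2e_i]_q\prod_{j=0}^{i-1}[1+e_j]_q\prod_{j=i+1}^{r}[e_j]_q.
\end{align}
Put $P_i=\prod_{j=0}^{i}[1+e_j]_q\prod_{j=i}^{r}[e_j]_q$ for $0\leq i\leq r$. For $1\leq i\leq r$,
\begin{align*}
P_i-P_{i-1}=[e_i]_q\bigl([e_i+1]_q-[e_{i-1}]_q\bigr)\prod_{j=0}^{i-1}[1+e_j]_q\prod_{j=i+1}^{r}[e_j]_q.
\end{align*}
If $u_i=y$ then $e_{i-1}=e_i+1$, and this is zero. If $u_i=x$ then $e_{i-1}=e_i-1$, and by \eqref{eq:q1} this is the $i$-summand of \eqref{eq:coef}. Hence \eqref{eq:coef} equals $P_r-P_0=P_r$, which is the coefficient of $w$ in $C_{n+1}$. Thus $\varphi(C_n)=C_{n+1}$.

Let $\zeta$ be the linear map that reverses each word and swaps $x,y$. It reverses the sequence of heights of a balanced word, so it fixes every $C_n$. For a balanced word $ab$ we have $\zeta(axby)=x\zeta(b)y\zeta(a)$ and $\ov{\zeta(b)}=\ov a$, so $\zeta\varphi=\psi\zeta$. Applying $\zeta$ to $\varphi(C_n)=C_{n+1}$ gives $\psi(C_n)=C_{n+1}$.
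\end{proof}

\begin{corollary}\label{cor:T}
For $n\in\mathbb N$ we have $T(xC_ny)=0$ and $T^n(y)=C_ny$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:tele}, $\psi\varphi(C_n)=C_{n+2}=\varphi\psi(C_n)$. So Lemma~\ref{lem:comm} gives $T(xC_ny)=0$ and $T(C_ny)=\psi(C_n)y=C_{n+1}y$.
\end{proof}

\begin{corollary}\label{cor:dam}
Put $\kappa=q^{-2}\eps^2$. Then $-\eps\,\natural(E_{n\delta})=\kappa^nC_n$ for $n\geq1$.
\end{corollary}
\begin{proof}
We have $\natural(E_\delta)=q^{-2}y\star x-x\star y=-q^{-2}\eps[2]_q\,xy$. By Definition~\ref{def:dam} and Corollary~\ref{cor:T}, it follows that $\natural(E_{n\delta+\alpha_1})=(\kappa T)^n(y)=\kappa^nC_ny$ for $n\in\mathbb N$. For $n\geq1$, \eqref{eq:a} and Lemma~\ref{lem:tele} now give
\[
-\eps\,\natural(E_{n\delta})=q^{-2}\eps\kappa^{n-1}\bigl(q^2x\star(C_{n-1}y)-(C_{n-1}y)\star x\bigr)=\kappa^n\varphi(C_{n-1})=\kappa^nC_n.\qedhere
\]
\end{proof}

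\section{The main result}

We are ready to establish \eqref{eq:intro}.

\begin{theorem}\label{thm:main}
{\rm (See \cite[Theorem~7.1]{source}.)} For $n\geq1$,
\begin{align*}
\natural\bigl(E^{\rm Beck}_{n\delta}\bigr)=\frac{[2n]_q}{n}\,q^{-2n}(q-q^{-1})^{2n-1}\,xC_{n-1}y.
\end{align*}
\end{theorem}

The proof requires one more lemma. The theorem uses only the case $m=2$, but the argument is the same for every $m$.

\begin{lemma}\label{lem:exp}
Fix $m\in\mathbb Z$, and put
\begin{align*}
H=\sum_{n=1}^\infty\frac{[mn]_q}{n}\,xC_{n-1}y\,t^n,\qquad\qquad\Gamma=\exp H.
\end{align*}
Then
\begin{align}\label{eq:Gamma}
\Gamma=1+\eps^{-1}t\,x\bigl(q^m\,\Gamma\star y-q^{-m}\,y\star\Gamma\bigr).
\end{align}
\end{lemma}
\begin{proof}
Define maps $L,R,S:\V[[t]]\to t\V[[t]]$ by $Lu=H\star u$, $Ru=u\star H$, and $S=tT$. They mutually commute, because $\star$ is associative and $xy$ commutes with $H$ by Corollary~\ref{cor:T}. We will use the formal power series
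\begin{align*}
f(z)=\frac{e^z-1}{z},\qquad
\lambda(z)=\eps\sum_{n=1}^\infty\frac{[mn]_q}{n}z^n=\ln\frac{1-q^{-m}z}{1-q^mz},\qquad
\mu(z)=\frac{\lambda(z)}{z}.
\end{align*}
Since $(1-q^mz)e^{\lambda(z)}=1-q^{-m}z$, we have
\begin{align}\label{eq:scalar}
f(\lambda(z))\,\mu(z)=\frac{e^{\lambda(z)}-1}{z}=q^me^{\lambda(z)}-q^{-m}.
\end{align}

First we remove the initial letter from $\Gamma-1$. Write $H=xK$. The words in $H$ are balanced, so \eqref{eq:rec} gives $H\star(xu)=x\bigl(K\star(xu)+H\star u\bigr)$ for $u\in\V[[t]]$. By induction, $H^{\star n}=x\sum_{i+j=n-1}L^iR^jK$ for $n\geq1$. For commuting variables $z_1,z_2$,
\begin{align*}
\sum_{n=1}^\infty\frac1{n!}\sum_{i+j=n-1}z_1^iz_2^j=\frac{e^{z_1}-e^{z_2}}{z_1-z_2}=e^{z_2}f(z_1-z_2).
\end{align*}
Therefore
\begin{align}\label{eq:dexp}
\Gamma=1+x\bigl(e^Rf(L-R)K\bigr).
\end{align}

Next we evaluate the right-hand side of \eqref{eq:dexp}. By Corollary~\ref{cor:T} we have $C_{n-1}y=T^{n-1}(y)$, so $\eps K=t\mu(S)y$. By \eqref{eq:c}, Lemma~\ref{lem:tele}, and Corollary~\ref{cor:T},
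\begin{align*}
(xC_{n-1}y)\star y-y\star(xC_{n-1}y)=\eps\,C_ny=\eps\,T^n(y),
\end{align*}
so $(L-R)y=\lambda(S)y$. The maps $L-R$ and $\lambda(S)$ commute, and hence $(L-R)^ky=\lambda(S)^ky$ for all $k\in\mathbb N$. Using this and \eqref{eq:scalar},
\begin{align*}
\eps f(L-R)K=t\mu(S)f(\lambda(S))y=t\bigl(q^me^{\lambda(S)}-q^{-m}\bigr)y=t\bigl(q^me^{L-R}-q^{-m}\bigr)y.
\end{align*}
Substitute this into \eqref{eq:dexp}. Since $e^Ly=\Gamma\star y$ and $e^Ry=y\star\Gamma$, we obtain \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2$ in Lemma~\ref{lem:exp}. The coefficients of $\Gamma$ lie in $\mathbb B$, so by \eqref{eq:b} the equation \eqref{eq:Gamma} reads $\Gamma=1+t\psi(\Gamma)$. The coefficient of $t^n$ in $\Gamma$ is therefore $\psi^n(1)$, which is $C_n$ by Lemma~\ref{lem:tele}. That is,
\begin{align}\label{eq:expC}
\exp\Biggl(\sum_{n=1}^\infty\frac{[2n]_q}{n}\,xC_{n-1}y\,t^n\Biggr)=\sum_{n=0}^\infty C_nt^n.
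\end{align}
On the other hand, \eqref{eq:beck} and Corollary~\ref{cor:dam} give
\begin{align*}
\exp\Biggl(\eps\sum_{n=1}^\infty\natural\bigl(E^{\rm Beck}_{n\delta}\bigr)t^n\Biggr)=\sum_{n=0}^\infty C_n(\kappa t)^n.
\end{align*}
Replace $t$ by $\kappa t$ in \eqref{eq:expC} and compare logarithms. This yields
\begin{align*}
\eps\,\natural\bigl(E^{\rm Beck}_{n\delta}\bigr)=\kappa^n\,\frac{[2n]_q}{n}\,xC_{n-1}y\qquad(n\geq1),
\end{align*}
which is the assertion, since $\kappa=q^{-2}\eps^2$.
\end{proof}

\section{A consequence for the alternating words}

The identity \eqref{eq:expC} is \cite[Corollary~8.1]{source}. Lemma~\ref{lem:exp} also gives its companion for the alternating words $\tilde G_n=xyxy\cdots xy$ of length $2n$.

\begin{corollary}
{\rm (See \cite[Proposition~9.11]{source}.)} With $\tilde G_0=1$,
\begin{align*}
\exp\Biggl(-\sum_{n=1}^\infty\frac{(-1)^n[n]_q}{n}\,xC_{n-1}y\,t^n\Biggr)=\sum_{n=0}^\infty\tilde G_nt^n.
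\end{align*}
\end{corollary}
\begin{proof}
Take $m=-1$ in Lemma~\ref{lem:exp}. By \eqref{eq:y} and \eqref{eq:Gamma}, each coefficient of $\Gamma$ is sent to the next by the linear map given on balanced words by $v\mapsto\sum_{v=ab}[2\ov a-1]_q\,xayb$. For $v=\tilde G_n$, the insertions just before and just after a given letter $y$ produce the same word, with coefficients $1$ and $-1$. Only the term with $a=1$ survives, and it equals $-\tilde G_{n+1}$. Hence $\Gamma=\sum_{n\in\mathbb N}(-1)^n\tilde G_nt^n$. Now replace $t$ by $-t$.
\end{proof}

\end{document}
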